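\documentclass{article}

\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}

\newtheorem{defn}{Definition}[section]
\newtheorem{thm}[defn]{Theorem}
\newtheorem{prop}[defn]{Proposition}
\newtheorem{lemma}[defn]{Lemma}
\newtheorem{cor}[defn]{Corollary}
\newtheorem{rem}[defn]{Remark}

\newcommand{\lm}{\longrightarrow}
\newcommand{\s}{\sigma}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\pf}{\noindent\textbf{Proof.} }
\newcommand{\epf}{\hfill$\Box$\vspace{2mm}}
\DeclareMathOperator{\Nrd}{Nrd}
\DeclareMathOperator{\Hom}{Hom}
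\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\gk}{gk}
\DeclareMathOperator{\trdeg}{trdeg}
\DeclareMathOperator{\proj}{proj}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\coh}{coh}

\begin{document}

\begin{center}
\LARGE \textbf{Fat points, birationally PI algebras and twisted rings of orders on projective varieties}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Chan proved that a non-commutative projective surface satisfying several homological conditions is birationally PI if it carries a two-dimensional family of simple fat points. We remove the homological conditions, extend the result to all dimensions, and characterise birationally PI algebras by the existence of a faithful family of modules of bounded multiplicity. We then strengthen the conclusion from birational to biregular. A prime, strongly noetherian, birationally PI algebra generated in degree one has a finite birational extension which is the twisted homogeneous co-ordinate ring of an order on a projective variety. If the algebra is a maximal order, it equals this twisted ring.
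\end{abstract}

We work over an algebraically closed field $k$ of any characteristic. The letter $A$ denotes an infinite dimensional, prime, noetherian, connected graded $k$-algebra generated in degree one. The terms noetherian and strongly noetherian are two-sided, and modules are right modules unless we say otherwise.

\section{Introduction}

One way to judge how far a graded algebra is from being commutative is to count its points. In the projective geometry of Artin and Zhang [AZ94], one studies $A$ through the category $\proj A$ of tails, that is, noetherian graded modules modulo finite dimensional ones. An $m$-point is a tail with constant Hilbert function $m$, and it is called fat if $m>1$. Points are plentiful when $A$ is {\em birationally PI}, meaning that the degree zero part of its graded quotient ring is finite over its centre. This is one of the alternatives in Artin's conjectural classification of non-commutative surfaces [A97].

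Chan [C, theorem~5.5] proved that a surface with enough points is birationally PI. He assumes that $\gk A=3$, that $A$ satisfies strong $\chi$, has finite cohomological dimension, satisfies a Cohen-Macaulay condition $CM_1$, and that $H^0(A)=k$. He shows that if $A$ has a two-dimensional modular family of simple $m$-points, then $A$ is birationally PI. His proof maps $A$ to the twisted ring of an Azumaya algebra on the moduli space of simple $m$-points. That space is usually not proper, so the twisted ring can be far larger than $A$.

We first show that none of the homological hypotheses is needed. By theorem~\ref{tfaithful}, {\em $A$ is birationally PI of degree at most $m$ if and only if its graded modules of multiplicity at most $m$, over all extension fields, have zero common annihilator}. By theorem~\ref{tmodular}, {\em if $A$ has a $d$-dimensional modular family of simple $m$-points and $\gk A<d+2$, then $A$ is birationally PI of degree exactly $m$}. The case $d=2$ contains Chan's theorem, and the bound $d+2$ is sharp.

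Our main result, theorem~\ref{tmain}, describes the algebra itself. {\em If $A$ is strongly noetherian and birationally PI, then there are an order $\cA$ on a normal projective variety $X$ and an ample invertible $\cA$-bimodule $\cB$ such that
$$B=\bigoplus_{n\geq 0}H^0(X,\cB^{\otimes n})$$
contains $A$, has the same graded quotient ring, and is a finitely generated $A$-module. If $A$ is a maximal order, then $A=B$ and $\proj A\simeq\coh\cA$.} Here $X$ may have several components if $A$ is not a domain. Thus the surfaces in Chan's theorem are, up to a finite extension, orders on projective surfaces. We also deduce that his criterion is necessary for strongly noetherian domains.

Two cases of this picture were known. Artin and Stafford [AS] described semiprime algebras of GK-dimension two using orders on curves, and we borrow their idea of studying the lattices spanned by the $A_n$ together with their left and right orders. Rogalski and Zhang [RZ, theorems~1.1 and~1.2] treated point modules and birationally commutative algebras in all dimensions. Their work gives the case $m=1$ of our faithfulness criterion for strongly noetherian algebras, and we use their growth argument to control the automorphism of $X$. Without the strong noetherian hypothesis, Nevins and Sierra [NS] constructed universal birationally commutative factors, and birationally commutative surfaces were classified in [RS] and [Si]. Our use of ultraproducts adapts a device of Amitsur from the theory of prime PI rings.

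Section~\ref{squot} collects facts about graded quotient rings. The two criteria are proved in section~\ref{sbir}. In section~\ref{smodel} we build $X$, by first flattening the lattices spanned by the $A_n$ and then contracting the curves along which the simple modules do not move. Section~\ref{sample} proves that $\cB$ is ample. Section~\ref{smain} contains the main theorem, examples showing that the hypotheses are needed, and the questions we leave open.

\section{Graded quotient rings}\label{squot}

In this section, we fix notation and record two consequences of the Ore condition.

A {\em regular element} will mean a homogeneous non-zero-divisor. By the graded Goldie theorem [GS], every non-zero graded ideal of a prime noetherian graded ring contains a regular element. The regular elements of $A$ form an Ore set, and the localisation $Q$ is graded simple and graded artinian. Any finite subset of $Q$ has a common denominator on either side, whose degree may be taken to be a positive multiple of any given integer.

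Some $A_1^n$ with $n>0$ contains a regular element, so $Q$ is strongly graded and $A_1Q=Q=QA_1$. The ring $D=Q_0$ is semisimple. Its centre $K=K_1\times\dots\times K_s$ is a product of fields, and has an automorphism $\s$ such that
$$qf=\s^n(f)q\qquad (q\in Q_n,\ f\in K).$$
It permutes the $K_i$ cyclically. We say $A$ is {\em birationally PI} if $D$ is PI, or equivalently finite over $K$. Its {\em degree} is then the largest degree of a simple factor of $D$.

Let $V\subset K$ be a finite dimensional subspace, and choose a regular $c\in A_e$ with $Vc\subset A$. Then
\begin{equation}\label{ecomm}
V\,\s^e(V)\cdots\s^{(n-1)e}(V)\,c^n=(Vc)^n\subseteq A_{ne}.
\end{equation}

\begin{lemma}\label{lspan}
If $A$ is birationally PI, then $KA_n=Q_n$ for $n\gg0$, and $\gk A\geq\trdeg K_1+1$.
\end{lemma}
\pf Let $c\in A_e$ be a common right denominator for a set spanning $D$ over $K$. Then $KA_e\supseteq Dc=Q_e$, so $KA_n=Q_eA_{n-e}=Q_n$ for $n\geq e$.

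For the inequality, we claim the following. If $V_1,\dots,V_n$ are spaces of functions on an irreducible affine variety, each containing $1$ and $d$ algebraically independent functions, then $\dim V_1\cdots V_n\geq\binom{n+d}{d}$. This is clear if $n=0$ or $d=0$. Otherwise, shrink the variety so that the $n$ resulting maps to $\mathbb A^d$ have equidimensional fibres. Let $H$ be a component of the zero set of a non-constant $f\in V_n$ which has a zero. Each $V_i|_H$ contains $d-1$ algebraically independent functions, and restriction to $H$ kills $fV_1\cdots V_{n-1}$. The claim follows by induction from Pascal's rule.

Now apply (\ref{ecomm}) with $V\subset K_1$ spanned by the unit of $K_1$ and $d$ algebraically independent elements, and with $e$ divisible by $s$. We get $\dim A_{ne}\geq\binom{n+d}{d}$, so $\gk A\geq d+1$. \epf

\section{Criteria for being birationally PI}\label{sbir}

In this section we use only the standing assumptions on $A$. The idea is to produce $Q$-modules as ultraproducts of shifts of $A$-modules.

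\subsection{Faithful families}

Let $L$ be an extension field of $k$. A graded $A\otimes L$-module $M$ has {\em width at most $m$} if $\dim_LM_n\leq m$ for all $n$. Every $m$-point is represented by such a module.

\begin{thm}\label{tfaithful}
The following are equivalent.
\begin{enumerate}
\item $A$ is birationally PI of degree at most $m$.
\item Some module of width at most $m$ is faithful over $A$.
\item The modules of width at most $m$ have zero common annihilator in $A$.
\end{enumerate}
\end{thm}
\pf Assume (1). Let $S$ be a simple $D\otimes_K\bar K_1$-module and put $M=S\otimes_DQ$. As $Q_n$ is an invertible $D$-bimodule, $M_n$ is a simple $D\otimes\bar K_1$-module on which $K$ acts by scalars. Its dimension is therefore the degree of a simple factor of $D$. Since $Q$ is graded simple, $M$ is faithful. This gives (2), which clearly implies (3).

Assume (3), and choose a set of modules $M^\lambda$ of width at most $m$, over fields $L_\lambda$, with zero common annihilator. For a regular element $c$, the set
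$$U_c=\{(\lambda,i): M^\lambda_i\,c\neq0\}$$
is non-empty. Any two regular elements $c,c'$ have a regular common right multiple $c''$, and $U_{c''}\subseteq U_c\cap U_{c'}$. So some ultrafilter $\cU$ contains every $U_c$. Put $L^*=\prod_{\cU}L_\lambda$ and
$$M^*=\bigoplus_{j\in\mathbb Z}M^*_j,\qquad M^*_j=\prod\nolimits_{\cU}M^\lambda_{i+j}.$$
This is an $A\otimes L^*$-module of width at most $m$, and $M_0^*c\neq0$ for all regular $c$. If every element of $M^*_0$ were killed by a regular element, a single one would kill a basis. Hence $M'=M^*\otimes_AQ$ is non-zero.

Each $M'_j$ is the directed union of the spaces $M^*_{j+\deg c}\otimes c^{-1}$, so has dimension at most $m$. As $Q$ is graded simple, $D$ embeds in $\prod_j\End_{L^*}M'_j$. It therefore satisfies the standard identity of degree $2m$, which gives (1). \epf

\subsection{Modular families}

A {\em family of $m$-points} over an affine variety $T$ is a finitely generated graded $A\otimes\cO(T)$-module $\cN$ such that $\cN_n$ is locally free of rank $m$ for $n\gg0$. We call it a family of {\em simple} $m$-points if its geometric generic fibre is a simple tail. Following [C], it is {\em modular} if each isomorphism class of tails occurs at only finitely many closed points of $T$. A family as in [C, theorem~5.5] restricts to one of these over a suitable affine subvariety of the same dimension.

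Fix such a family. Let $M$ be its fibre over $L=\overline{k(T)}$, and let $r\geq1$ bound the degrees of the defining relations of $A$. We write $M_{[i,i+r]}$ for $M_{\geq i}/M_{>i+r}$.

\begin{lemma}\label{lwindow}
There is an $i_0$ such that, for $i\geq i_0$ and any two fibres $M',M''$ of $\cN$ over a common field, homomorphisms $M'_{\geq i}\lm M''_{\geq i}$ correspond bijectively to homomorphisms $M'_{[i,i+r]}\lm M''_{[i,i+r]}$.
\end{lemma}
\pf The ring $A\otimes\cO(T)$ is noetherian by the Hilbert basis theorem. So $\cN$, and hence each fibre, has a presentation in degrees at most $i_0$, say. For $i\geq i_0$, the module $M'_{\geq i}$ is generated in degree $i$. In the exact sequence
$$\Tor_2^A(M'/M'_{\geq i},k)\lm\Tor_1^A(M'_{\geq i},k)\lm\Tor_1^A(M',k)$$
the outer terms live in degrees at most $i+r$. So the relations of $M'_{\geq i}$ have degree at most $i+r$. \epf

The elements of $M$ killed by a power of $A_{>0}$ form a submodule which is extended from $k(T)$, and so is finite dimensional. After truncating, we may thus assume that this submodule is zero, that each non-zero $M_n$ has dimension $m$, and that the annihilator $P\subset A$ of $M$ is unchanged by further truncation. By simplicity, every non-zero graded submodule of $M$ then contains $M_{\geq n}$ for some $n$. It follows that $P$ is prime, and, by taking eigenspaces, that $\End M_{\geq i}=L$ for large $i$.

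\begin{lemma}\label{lultra}
Suppose $P=0$. There is a non-principal ultrafilter $\cU$ on $\mathbb N$ such that $M^*=\bigoplus_j\prod_{\cU}M_{i+j}$ is a $Q$-module.
\end{lemma}
\pf First, for any $\cU$, no non-zero homogeneous element of $M^*$ is killed by a non-zero graded ideal $I$. Indeed, choose $l$ with $I_{\geq l}=I_lA$. The submodule of $M$ killed by $I_{\geq l}$ is zero, since otherwise $I_{\geq l}\subseteq P$. So the maps $M_i\lm\Hom(I_l,M_{i+l})$ are injective, and this passes to $M^*$.

For regular $c$, let $\rho(c)$ be the upper limit of the rank of $c$ on $M_i$ as $i\to\infty$. Let $\rho$ be the least value of $\rho(c)$, attained at an element $c_0$ of degree $e>0$. For each regular right multiple $c$ of $c_0$, the set of $i$ such that $c$ has rank $\rho$ on $M_i$ is infinite. Up to finite sets, it shrinks when $c$ is replaced by a right multiple. Choose a non-principal $\cU$ containing all these sets.

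Let $E\subseteq M^*$ be the submodule of elements killed by a regular element. By the choice of $\cU$, the space $E_0$ is the kernel of $c_0$ and has codimension $\rho$ in $M^*_0$. Let $j\geq0$ be a multiple of $e$. Since $c_0$ is injective on $M^*/E$, we have $\dim M^*_j/E_j\geq\rho$. But $c_0$ has rank at most $\rho$ on $M^*_j$, so $E_jc_0=0$. Therefore $E_j$ is killed by $A^{(e)}c_0A$, where $A^{(e)}$ is the Veronese subalgebra.

Write $A=\sum A^{(e)}x_l$, a finite sum, and choose a regular $c$ with all $x_lc\in c_0A$. Then $AcA\subseteq A^{(e)}c_0A$, so $E_j=0$ by the first paragraph. Any other $E_j$ is now killed by some $A_{\geq l}$, so it is zero too. Thus regular elements act injectively on $M^*$. They act bijectively since all $M^*_j$ have dimension $m$. \epf

\begin{thm}\label{tmodular}
Suppose $A$ has a modular family of simple $m$-points over a variety $T$ of dimension $d$. Then $\gk A\geq d+1$. If $\gk A<d+2$, then $A$ is birationally PI of degree $m$ and $\trdeg K_1=d$.
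\end{thm}
\pf Suppose first that $P=0$. By theorem~\ref{tfaithful}, $A$ is birationally PI of degree at most $m$. Let $M^*$ be as in lemma~\ref{lultra}. It is a module over the algebraically closed field $L^*=\prod_{\cU}L$, and $M^*=M_0^*\otimes_DQ$.

By lemma~\ref{lwindow}, $\End M_{[i,i+r]}=L$ for large $i$, so $\End M^*_{[0,r]}=L^*$. Every $D\otimes L^*$-endomorphism of $M_0^*$ extends to $M^*$, so it is a scalar. In particular $K$ acts on $M_0^*$ by scalars, say through an embedding $K_1\lm L^*$. Then $M_0^*$ is a module with scalar endomorphisms over the matrix algebra $D\otimes_KL^*$, so it is simple. Hence the degree of $A$ is exactly $m$, and $M^*$ is defined over $\bar K_1\subseteq L^*$.

Consider the affine $k$-scheme of graded $A$-module structures on $\bigoplus_{j=0}^rk^m$. The module $M^*_{[0,r]}$ is isomorphic to a $\bar K_1$-point of it, whose closure $Z$ has dimension at most $\trdeg K_1$. Being isomorphic to a point of $Z$ is a first order condition. By \L o\'s's theorem, $M_{[i,i+r]}$ is isomorphic to an $L$-point of $Z$ for some $i\geq i_0$.

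Spreading out, we obtain a variety $T'$, a dominant quasi-finite map $T'\lm T$, and a morphism $T'\lm Z$ classifying the truncations $\cN_{[i,i+r]}$ of the fibres. By lemma~\ref{lwindow}, closed points with the same image in $Z$ give isomorphic tails. By modularity, $T'\lm Z$ is quasi-finite. So lemma~\ref{lspan} gives
$$d\leq\trdeg K_1\leq\gk A-1,$$
which proves the theorem when $P=0$.

If $P\neq0$, the same argument applied to the $A/P$-module $M$ gives $\gk A/P\geq d+1$. As $P$ contains a regular element, $\gk A\geq\gk A/P+1\geq d+2$ by [MR, 8.3.5]. \epf

\section{Projective models}\label{smodel}

In this section and the next, $A$ is strongly noetherian and birationally PI. Our aim is to find a projective variety on which the $A_n$ span invertible bimodules. We use the following two theorems, on both sides.

\vspace{2mm}
\noindent\textbf{Hilbert schemes} [AZ01, theorem~E4.3]. The flat graded quotients of $A$ with a given Hilbert function are parametrised by a projective scheme.

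\vspace{2mm}
\noindent\textbf{Generic flatness} [ASZ, theorem~0.1]. If $T$ is an affine variety, then any finitely generated $A\otimes\cO(T)$-module is flat over a dense open subset of $T$.

\vspace{2mm}
We also use the fact that a birational morphism between normal projective varieties either is an isomorphism or lowers the Picard number.

\subsection{A model on which $\s$ is regular}

A {\em model} $Y$ is a disjoint union of normal projective varieties with function fields $K_1,\dots,K_s$. Ranks and reduced norms are taken on each component. Points need not be closed. We view $Q_n$ as a sheaf on $Y$ through the left action of $K$, and put
$$\cM_n=\cO_YA_n\subseteq Q_n.$$
The model is {\em stable} if $\s$ is induced by an automorphism of $Y$, which we also call $\s$.

\begin{prop}\label{pflat}
There is a stable model on which $\cM_n$ is locally free for $n\gg0$.
\end{prop}
\pf Fix $i$. The quotient $K_iA$ of $K_i\otimes A$ is a $K_i$-point of a Hilbert scheme. Let $Y'$ be the normalisation of its closure, and $\cJ\subseteq\cO_{Y'}\otimes A$ the kernel of the map to the universal quotient. As $\cJ$ is finitely generated, there is a $d$ such that $\cJ_{n+1}=\cJ_nA_1$ for $n\geq d$. By flatness the same holds on fibres.

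The subbundle $\cJ_n$ maps $Y'$ to a Grassmannian of $A_n$. Let $Y_n$ be the normalisation of the image and $F_n\subseteq K_i$ its function field. Then $F_{n+1}\subseteq F_n$ for $n\geq d$. Given $f\in K_i$, choose a regular $c$ with $fc\in A$. For $n\geq\deg c$, there is an $a\in A_{n-\deg c}$ with $K_ica\neq0$. The images of $fca$ and $ca$ in $K_iA_n$ are $F_n$-rational vectors with ratio $f$, so $f\in F_n$. Hence $F_n=K_i$ for all $n\geq d$.

For $n\geq d$ the map $Y'\lm Y_n$ is thus birational with connected fibres, and $Y'\lm Y_{n+1}$ is constant on those fibres. We get birational morphisms $Y_n\lm Y_{n+1}$, which are isomorphisms for $n\gg0$ by the remark on Picard numbers. The union over $i$ of these limiting varieties is a model $Y$ on which $\cM_n$ is locally free for $n\gg0$.

The kernel of $A_n\otimes K\lm Q_n$ is the transform by $\s^{-n}$ of the kernel of $K\otimes A_n\lm Q_n$. So the left-handed version of the construction gives, in large degree $n$, the transform of $Y$ by $\s^{-n}$. These models must also be independent of $n\gg0$, so $Y$ is stable. \epf

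\subsection{Local generators}

Let $Y$ be a stable model. An $\cO_Y$-submodule $\cF\subseteq Q_n$ is a bimodule, whose stalk $\cF_y$ is a right $\cO_{\s^ny}$-module. We multiply such sheaves inside $Q$ by the rule $(\cF\cG)_y=\cF_y\cG_{\s^ny}$. For example, $\cM_n\cM_l=\cM_{n+l}$.

By lemma~\ref{lspan}, $\cM_n$ is a full lattice in $Q_n$ for $n\gg0$. Its left order $\{x\in D: x\cM_n\subseteq\cM_n\}$ increases with $n$, because $\cM_{n+1}=\cM_nA_1$. Since $Y$ is normal, all these orders lie in the dual of the first one under the reduced trace form, so they stabilise. The same holds for right orders. Fix $n_0$ so that, for all $n\geq n_0$, the lattice $\cM_n$ is full, with left order $\cE$ and right order $\cA$.

Suppose $n\geq n_0$ is divisible by $s$, so that $\s^n$ preserves each component. We say $u$ {\em generates $\cM_n$ at $y$} if $\cM_{n,y}=\cE_yu$. Then $u$ is invertible on the component of $y$, so $\cA_{\s^ny}=u^{-1}\cE_yu$ and $\cM_{n,y}=u\cA_{\s^ny}$. The notion is thus left-right symmetric.

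We call a stable model {\em admissible} if for each $\s$-periodic point $\xi$ there is a $p>0$ such that $\s^p\xi=\xi$ and the $\cO_\xi$-modules $\cM_{np,\xi}$ have a bounded number of generators. The model in proposition~\ref{pflat} is admissible.

\begin{lemma}\label{lperiodic}
Let $\xi$ be a periodic point of an admissible model. Then $\cE_\xi=\cA_\xi$, and there is a $p>0$ fixing $\xi$ such that $\cM_n$ has a generator at $\xi$ for all large multiples $n$ of $p$. Any such generator $u$ normalises $\cA_\xi$, and $u^j$ generates $\cM_{nj}$ at $\xi$ for all $j\geq1$.
\end{lemma}
\pf Take $p$ as in the definition of admissibility, and consider the graded ring $R=\bigoplus_n\cM_{np,\xi}$. Its graded one-sided ideals are $\cO_\xi\otimes A^{(p)}$-submodules, so $R$ is noetherian. The ring $\bar R=R/\mathfrak m_\xi R$ is generated in degree one over the residue field of $\xi$. Its graded pieces are non-zero and of bounded dimension. In particular no minimal prime contains $\bar R_{>0}$.

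For each minimal prime, the graded Goldie theorem gives a homogeneous element of positive degree which is regular modulo that prime and lies in the others. A sum of suitable powers of these is an element $v\in\bar R_d$, $d>0$, which is regular in $R'=\bar R/\mathfrak n$, where $\mathfrak n$ is the nilradical. Since dimensions are bounded, $vR'_n=R'_{n+d}$ for $n\gg0$. The same equation then holds for every finitely generated graded left $R'$-module, and so, filtering by the powers of $\mathfrak n$, for $\bar R$. Lift $v$ to $R_d$. By Nakayama's lemma and symmetry,
$$vR_n=R_{n+d}=R_nv\qquad(n\gg0).$$

Thus $v$ is invertible on the component of $\xi$, and $\Lambda=R_{jd}v^{-j}$ is independent of $j\gg0$. It contains $1$ and is normalised by $v$. From $R_{jd}^2=R_{2jd}$ we get $\Lambda^2=\Lambda$. So $\Lambda$ is an order, and is both the left and the right order of $R_{jd}=\Lambda v^j$. Hence $\cE_\xi=\Lambda=\cA_\xi$, and we may replace $p$ by $pd$. Finally, any generator $u$ satisfies $\Lambda u=\cM_{n,\xi}=u\Lambda$, so $\cM_{nj,\xi}=(\Lambda u)^j=\Lambda u^j$. \epf

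\begin{prop}\label{pprincipal}
On an admissible model there is an $N$ such that $\cM_n$ has a generator at every point, for all large multiples $n$ of $N$. Moreover $\cB=\cA A_1$ is an invertible $\cA$-bimodule, $\cB^j=\cA A_j$ for $j\geq0$, and $\cM_n$ is an invertible $(\cE,\cA)$-bimodule for all $n\geq n_0$.
\end{prop}
\pf For $n\geq n_0$ divisible by $s$, let $Z_n$ be the closed set where $\cM_n$ has no generator. Let $T$ be the projective scheme parametrising quotients $F$ of the fibres of $\cE$, as right modules. A closed point $y$ lies in $Z_n$ if and only if
\begin{equation}\label{ecyclic}
\dim F\otimes_{\cE}\cM_n>\dim F
\end{equation}
for some such $F$ over $y$. Indeed, (\ref{ecyclic}) is impossible if $\cM_{n,y}$ is cyclic. Conversely, if it fails for all simple $F$, then $\cM_{n,y}$ is cyclic modulo the radical, hence cyclic.

Tensoring the universal quotient with $\bigoplus_{n\geq n_0}\cM_n$ gives a finitely generated graded $\cO_T\otimes A$-module. By generic flatness and noetherian induction, $T$ has a finite stratification such that, for every $n$, both sides of (\ref{ecyclic}) are constant on strata. So only finitely many sets $Z_n$ occur. By the left-handed argument, only finitely many sets $\s^nZ_n$ occur.

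For each large $n$ there is therefore an $n'\neq n$ with $Z_{n'}=Z_n$ and $\s^{n'}Z_{n'}=\s^nZ_n$. Then $Z_n$ is fixed by $\s^{n'-n}$, so its generic points are periodic. Hence there is a finite set of periodic points which meets every non-empty $Z_n$ with $n$ large. By lemma~\ref{lperiodic}, none of these points lies in $Z_n$ when $n$ is a large multiple of a suitable $N$. For such $n$ we have $Z_n=\emptyset$.

For such $n$, the bimodule $\cM_n$ is invertible, and $\cM_n^{-1}\cM_{n+j}=\cA A_j$. So $\cB$ is a bimodule and $\cB^j=\cA A_j$. As $\cB^N=\cM_n^{-1}\cM_{n+N}$ is invertible, so is $\cB$. The last claim follows from $\cM_l\cB^j=\cM_{l+j}$ for $l\geq n_0$. \epf

We call the large multiples of $N$ {\em good}. Let $n$ be good. Since $A_n$ spans each fibre of $\cM_n$, the elements of $A_n$ which generate at a given closed point form a non-empty open subset of $A_n$. Fix an $a_0\in A_n$ generating at some point of each component, and define
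$$\delta_n=\sum_{a\in A_n}\cO_Y\Nrd(aa_0^{-1})\subseteq K.$$
An element of an order over a normal local ring is a unit exactly when its reduced norm is. So $\delta_n$ is a globally generated invertible sheaf. The section defined by $a\in A_n$ is non-zero at $y$ if and only if $a$ generates $\cM_n$ at $y$. Up to isomorphism, $\delta_n$ does not depend on $a_0$.

\subsection{Contracting the model}

Flattening may introduce curves on which $\delta_n$ is trivial. We now remove them.

\begin{prop}\label{pcontract}
There is an admissible model $X$ on which $\delta_n$ is ample for all good $n$.
\end{prop}
\pf Start with any admissible model $Y$. For $n\geq n_0$ and a simple right $\cE$-module $S$, consider the surjection
$$\mu_n(S):S\otimes A_n\lm S\otimes_{\cE}\cM_n,$$
up to linear isomorphisms of $S$ and of the target. Call an irreducible curve $C$ {\em $n$-null} if $\mu_n(S)$ takes only finitely many values as $S$ runs over the simple modules supported on $C$.

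\vspace{1mm}
{\em (a) For good $n$, the curve $C$ is $n$-null if and only if $\delta_n\cdot C=0$.}

An element $a\in A_n$ generates at $y$ exactly when $\mu_n(S)$ makes it an isomorphism $S\lm S\otimes_{\cE}\cM_n$ for every $S$ over $y$. If $C$ is $n$-null, generating along $C$ therefore amounts to finitely many non-empty open conditions on $a$. So $\delta_n|_C$ is trivial.

Conversely, suppose $\delta_n\cdot C=0$. An element $u\in A_n$ generating at one point of $C$ then generates at all of them. The space $A_nu^{-1}$ maps into the finite dimensional algebra $\Gamma=H^0(C,\cE|_C)$, and spans each fibre of $\cE$ along $C$. So each $S$ is one of the finitely many simple $\Gamma$-modules. The map $\mu_n(S)$ is $x\otimes a\mapsto x(au^{-1})$, and depends only on this $\Gamma$-module.

\vspace{1mm}
{\em (b) There is an $n_1$ such that, if $n\geq n_1$ and $C$ is $n$-null, then $C$ and $\s^{-1}C$ are $(n+1)$-null.}

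The kernel of $\cE\otimes A_{\geq n_0}\lm\bigoplus_{n\geq n_0}\cM_n$ is a finitely generated $\cO_Y\otimes A$-module. So $\ker\mu_{n+1}(S)=(\ker\mu_n(S))A_1$ for all large $n$, uniformly in $S$. This proves the claim for $C$.

There are similar maps $\mu_n'(S'):A_n\otimes S'\lm\cM_n\otimes_{\cA}S'$ for simple left $\cA$-modules, and again $\mu'_n(S')$ determines $\mu'_{n+1}(S')$ for large $n$. As $\cM_n$ is invertible, $S\mapsto S'=(S\otimes_{\cE}\cM_n)^*$ is a bijection from simple modules over $y$ to simple modules over $\s^ny$. Under it, $\mu'_n(S')$ is the transpose of $\mu_n(S)$. So $C$ is $n$-null exactly when $\mu'_n$ takes finitely many values on $\s^nC$. Since $\s^nC=\s^{n+1}(\s^{-1}C)$, the claim for $\s^{-1}C$ follows.

\vspace{1mm}
Call $C$ {\em null} if it is $n$-null for some $n\geq n_1$. The numerical classes of null curves span the same space as finitely many of them. By (a) and (b), for all large good $n$ we have $\delta_n\cdot C=0$ if and only if $C$ is null. So these $\delta_n$ all have the same Stein factorisation $\pi:Y\lm X$, and they are pulled back from ample line bundles on $X$.

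Given finitely many $f\in K$, choose a regular $c$ of large good degree $n$ with all $fc\in A$. Then each $\Nrd(f)$, which is a power of $f$ on each component, is a ratio of sections of $\delta_n$. Hence $\pi$ is generically finite, and so birational. By (b), $\s^{-1}$ takes null curves to null curves. It descends to a birational endomorphism of $X$, which is an automorphism by the remark on Picard numbers. So $X$ is a stable model.

To see that $X$ is admissible, let $\xi\in X$ be periodic. The generic point $\eta$ of a component of $\pi^{-1}(\overline{\{\xi\}})$ dominating $\overline{\{\xi\}}$ is periodic. Choose a large good $n$ to which lemma~\ref{lperiodic} applies at $\eta$, and a generator $u\in A_n$ at $\eta$. Then $u^j$ generates $\cM_{nj}$ at $\eta$. Since $\delta_{nj}$ and its sections come from $X$, the element $u^j$ generates along the whole fibre $\pi^{-1}(\xi)$. Therefore
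$$\cO_{X,\xi}A_{nj}u^{-j}\subseteq(\pi_*\cE)_\xi.$$
The modules on the left increase with $j$, so they stabilise. This bounds the number of generators of $\cO_{X,\xi}A_{nj}$.

We may now apply proposition~\ref{pprincipal} on $X$. The resulting sheaves $\delta_n$ pull back to those on $Y$, because they are generated by the same norms. So they are ample, once we enlarge $N$ and the lower bound for good integers. \epf

\section{Ampleness}\label{sample}

From now on $\cM_n,\cE,\cA,\cB$ and $\delta_n$ refer to the model $X$ of proposition~\ref{pcontract}. In this section we show that $\cB$ is {\em ample}, in the sense that
$$H^q(X,\cF\otimes_{\cA}\cB^n)=0\qquad(q>0,\ n\gg0)$$
for every coherent right $\cA$-module $\cF$. Note that $\cB^n=\cB^{\otimes n}$, as $\cB$ is invertible. We often write line bundles additively.

\subsection{Two preliminary lemmas}

\begin{lemma}\label{lkeeler}
Let $H$ be ample on $X$, let $\tau$ be a power of $\s$, and let $E,E'$ be $\mathbb Q$-Cartier divisors. Then $\sum_{l<n}\tau^{l*}H-E-\tau^{n*}E'$ is ample for $n\gg0$.
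\end{lemma}
\pf Apply (\ref{ecomm}) to a space $V\ni1$ such that $K$ is the total ring of fractions of $k[V]$. Then $A$ contains a subalgebra of $K[c^{\pm1};\s^e]$ which is big in the sense of [RZ]. Noetherian locally finite graded algebras have subexponential growth [SZ, theorem~0.1]. By [RZ, proposition~3.5(1)], a big subalgebra has exponential growth unless the automorphism acts quasi-unipotently on numerical divisor classes. So $\s$ is quasi-unipotent.

By [Ke, theorem~1.3], every ample divisor is then $\tau$-ample and $\tau^{-1}$-ample. In particular, both $\sum_{l<n}\tau^{l*}H-E$ and $\sum_{1\leq l\leq n}\tau^{-l*}H-E'$ are ample for $n\gg0$. Splitting the sum in the statement into two halves gives the result. \epf

\begin{lemma}\label{lresolve}
Let $\cN$ be a finitely generated graded $\cO_X\otimes A$-module. Then $\bigoplus_nH^0(\cN_n)$ is a finitely generated $A$-module. There is also a line bundle $H_0$ such that $H^q(L\otimes\cN_n)=0$ for all $n$ and all $q>0$ whenever $L-H_0$ is nef.
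\end{lemma}
\pf Since $A$ is strongly noetherian, $\cN$ has a resolution by finite sums of modules $\cO_X(-a)\otimes A(-b)$. Descending induction on $q$ shows that each $\bigoplus_nH^q(\cN_n)$ is finitely generated. Fujita's theorem [F] says that a given coherent sheaf, twisted by a sufficiently ample line bundle and by any nef line bundle, has no higher cohomology. Apply it to the finitely many $\cO_X(-a)$ in the first $\dim X+1$ terms of the resolution. \epf

\subsection{Sections on prime quotients}\label{ssprime}

Call an ideal of $\cA$ {\em periodic} if it commutes with a positive power of $\cB$. Let $\cP$ be a periodic prime ideal. Then $\bar\cA=\cA/\cP$ is an order in a simple algebra $\bar D$, over a subvariety $W$ whose generic point $\xi$ is periodic. Put $\kappa=k(W)$ and $\Lambda=\cA_\xi=\cE_\xi$.

Let $\kappa'\subset\bar\kappa$ be generated by all $\kappa$-embeddings of the centres of the simple quotients of $\Lambda$, and let $W'$ be the normalisation of $W$ in $\kappa'$. The simple quotients $D_j$ of $\Lambda'=\Lambda\otimes_{\cO_\xi}\kappa'$ are central over $\kappa'$. Denote their degrees by $d_j$ and their reduced norms by $\Nrd_j$. We number them so that $D_1$ is a scalar extension of $\bar D$.

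Replace $A,\s,\cB$ by $A^{(p)},\s^p,\cB^p$ for a sufficiently divisible $p$. Primeness of $A$ will not be used in this subsection or the next. By lemma~\ref{lperiodic} we may arrange the following.
\begin{itemize}
\item Every $n\geq1$ is good, and $\cP\cB=\cB\cP$.
\item There is a $u\in A_1$ with $\cM_{n,\xi}=\cB^n_\xi=\Lambda u^n=u^n\Lambda$ for all $n\geq1$.
\item Conjugation by $u$ extends to a semilinear automorphism $\theta$ of $\Lambda'$ which fixes each maximal ideal.
\end{itemize}
For the last item, note that conjugation by $u$ permutes the simple quotients of $\Lambda$. So any extension of $\s$ to $\bar\kappa$ preserves $\kappa'$, and acts on $W'$. We then pass to a further power.

Let $\bar A$ be the image of $A$ in $\bar Q=\bar D[u^{\pm1}]$. The sheaves $\bar\cB=\cB/\cB\cP$ and $\bar\cM_n=\cM_n/\cM_n\cP=\cO_W\bar A_n$ are lattices in $\bar Q$.

\begin{lemma}\label{lbig}
For any ample line bundle $H$ on $X$, there is a non-zero map $H\lm\bar\cM_e$ for some $e\geq1$.
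\end{lemma}
\pf {\em Step 1: the quotient ring of $\bar A$.} We have $\kappa\bar A_n=\bar Q_n$ for $n\geq1$. So a non-zero graded ideal of $\bar A$ spans $\bar Q_n$ for large $n$, and $\bar A$ is prime. Let $c\in\bar A$ be regular. By the Ore condition there is a regular $c'$ with $\bar A_1c'\subseteq c\bar A$. Then $c\bar Q\supseteq\bar Q_1c'\bar Q=\bar Q$, so $c$ is invertible in $\bar Q$.

Thus the degree zero part $D_0$ of the graded quotient ring of $\bar A$ lies in $\bar D$, and $\kappa D_0=\bar D$. Its centre $K_0$ is a subfield of the centre of $\bar D$, and $\bar D$ is obtained from $D_0$ by extension of scalars. Hence
\begin{equation}\label{enorms}
\Nrd_1(au^{-n})\in K_0\qquad(a\in A_n).
\end{equation}
We will show that $\trdeg K_0=\dim W$.

\vspace{1mm}
{\em Step 2: two facts about $\Lambda'$.} Let $K_i$ be the function field of the component of $\xi$, and $m$ the degree of $D$ there. First, there are integers $a_j\geq0$ with $\sum a_jd_j=m$ such that
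\begin{equation}\label{eproduct}
\Nrd(\lambda)\bmod\mathfrak m_\xi=\prod\nolimits_j\Nrd_j(\lambda)^{a_j}\qquad(\lambda\in\Lambda).
\end{equation}
To see this, choose a valuation ring of $\bar K_i$ dominating $\cO_\xi$, and a $\Lambda$-stable lattice over it in the simple module $\bar K_i^m$. The $a_j$ are the multiplicities of the composition factors of its reduction.

Second, for each $j$ there are $\theta$-stable ideals $I'\subset I$ of $\Lambda'$ such that $I/I'$ is a non-zero $(D_1,D_j)$-bimodule. Indeed, the strict henselisation $R$ of the normal ring $\cO_\xi$ is a domain, so $\Lambda\otimes R$ is an order in a central simple algebra and is prime. Its simple quotients correspond to the $D_j$. Lift their identity elements to idempotents $\epsilon_j$. Then $\epsilon_1(\Lambda\otimes R)\epsilon_j\neq0$, and by Nakayama's lemma this persists in the closed fibre. So, if $J$ is the radical of $\Lambda'$, some $J^l/J^{l+1}$ has a non-zero $(D_1,D_j)$-component. We take $I/I'$ to be that component.

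\vspace{1mm}
{\em Step 3: comparison of norms.} Let $\delta_{j,n}\subseteq\kappa'$ be the sheaf on $W'$ generated by the $\Nrd_j(au^{-n})$, $a\in A_n$. Suppose $w\in A_n$ generates $\cM_n$ at the image of a point $x\in W'$. Then $w=\lambda u^n$ with $\lambda\in\Lambda^\times$. Reduced norms of sections of $\cE$ are regular on $W'$, so $\Nrd_j(\lambda)$ generates $\delta_{j,n}$ at $x$. Thus $\delta_{j,n}$ is invertible and globally generated, and (\ref{eproduct}) gives
$$\delta_n|_{W'}=\sum\nolimits_ja_j\delta_{j,n}.$$

Fix $j$, take $I/I'$ as in step 2, and let $r$ be its dimension over $\kappa'$. Intersect the $\cO_{W'}$-spans of $\cE$ and of $\cA$ in $\Lambda'$ with $I$. Their images in $I/I'$ are lattices $\cT$ and $\cT'$. Since $\cE=w\cA w^{-1}$ locally, we have
$$\cT_x=\lambda\,\theta^n(\cT'_{\s^nx})\,\lambda^{-1}.$$
Conjugation by $\lambda$ on $I/I'$ has determinant $\Nrd_1(\lambda)^{r/d_1}\Nrd_j(\lambda)^{-r/d_j}$. Taking determinants at the codimension one points of $W'$ gives a linear equivalence of Weil divisors
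$$\frac r{d_1}\delta_{1,n}-\frac r{d_j}\delta_{j,n}\sim c_1(\cT)-\s^{n*}c_1(\cT').$$
Multiply by $a_jd_j/rm$ and sum over $j$. We obtain $\mathbb Q$-Weil divisors $F,F'$, independent of $n$, with
\begin{equation}\label{ecompare}
\frac1{d_1}\delta_{1,n}\sim_{\mathbb Q}\frac1m\delta_n|_{W'}+F-\s^{n*}F'.
\end{equation}

As reduced norms are multiplicative, $\delta_n$ contains the product of the sheaves $\s^{l*}\delta_1$ for $0\leq l<n$. The two agree at $\xi$, where $u^n$ generates. So $\delta_n-\sum_{l<n}\s^{l*}\delta_1$ restricts to an effective divisor on $W'$. Choose $b$ such that $F+b\delta_1$ and $b\delta_1-F'$ are $\mathbb Q$-linearly equivalent to effective divisors. By lemma~\ref{lkeeler}, for $n\gg0$ the right side of (\ref{ecompare}) is equivalent to an ample divisor plus an effective one. So $\delta_{1,n}$ is big. It is generated by the sections (\ref{enorms}), which therefore define a generically finite map. Hence $\trdeg K_0=\dim W$.

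\vspace{1mm}
{\em Step 4: the section.} Let $V\subset K_0$ be spanned by $1$ and a transcendence basis, and put $W''=\Proj\bigoplus_l\cO_WV^l$. The projection $g:W''\lm W$ is generically finite, and $\cO(1)$ is big because $V$ generates it. By Kodaira's lemma, $\cO(l)\otimes g^*H^{-1}$ has a non-zero section for some arbitrarily large $l$. Also $g_*\cO(l)=\cO_WV^l$ for $l\gg0$. So there is a non-zero map $H\lm\cO_WV^l$. Choose a regular $c\in\bar A_e$, $e\geq1$, with $V^lc\subseteq\bar A_e$. Right multiplication by $c$ embeds $\cO_WV^l$ in $\bar\cM_e$. \epf

\subsection{Vanishing}

\begin{thm}\label{tample}
The bimodule $\cB$ is ample.
\end{thm}
\pf Let $\Phi$ be the auto-equivalence $-\otimes_{\cA}\cB$ of $\coh\cA$. If $L$ is a line bundle and $\tau=\s^{-1}$, then $\Phi(L\otimes\cF)=\tau^*L\otimes\Phi\cF$. We prove by noetherian induction on the periodic ideal $\cP$ that $H^q(\Phi^n\cF)=0$ for $q>0$, $n\gg0$ and all coherent $\cA/\cP$-modules $\cF$. The case $\cP=0$ is the theorem.

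The minimal primes over $\cP$ are periodic, so by filtering $\cF$ we may assume $\cP$ is prime. The statement for $\cP$ is equivalent to the statement for any of its finitely many conjugates under $\cB$. Choose $p$ as in subsection~\ref{ssprime} for all these conjugates at once. It is enough to prove vanishing for $\Phi^p$ and each conjugate, so we may adopt the setting of that subsection.

Call a coherent $\bar\cA$-module $\cF$ {\em $q$-acyclic} if $H^q(\Phi^n\cF)=0$ for $n\gg0$. We use descending induction on $q\geq1$, so assume every such module is $(q+1)$-acyclic. Then the $q$-acyclic modules are closed under quotients, extensions and $\Phi^{\pm1}$.

The sheaf $\cG=\bar\cM_n\bar\cB^{-n}\subseteq\bar\cA$ is independent of $n\geq1$, and is locally isomorphic to $\bar\cA$. Every coherent $\bar\cA$-module is thus a quotient of a finite sum of modules $L\otimes\cG$, and it suffices to treat these. By lemma~\ref{lresolve} applied to $\bigoplus_{n\geq1}\bar\cM_n$, there is an $H_0$ such that
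\begin{equation}\label{eserre}
L\otimes\cG\ \text{ is $q$-acyclic whenever $L-H_0$ is nef.}
\end{equation}

Let $\cS\subseteq\bar\cM_e$ be the image of a map $H\lm\bar\cM_e$ as in lemma~\ref{lbig}. For $j\geq1$ and $a\in A_j$, the sheaf $a\cS$ is a quotient of $\s^{j*}H$. So multiplication in $\bar Q$ gives a map of right $\bar\cA$-modules
\begin{equation}\label{emaps}
\s^{j*}H\otimes\Phi^{-j-e}\cG\lm a\,\cS\,\cG\,\bar\cB^{-j-e}\subseteq\cG.
\end{equation}
Since $\cO_W\bar A_j=\cG\bar\cB^j$, the sum of all these images is $\cG\cI$, where
$$\cI=\sum_{j\geq1}\bar\cB^j\,\cS\,\cG\,\bar\cB^{-j-e}.$$
This is a non-zero two-sided ideal of $\bar\cA$ with $\bar\cB\cI\bar\cB^{-1}\subseteq\cI$. Equality holds by the ascending chain condition, so $\cI$ is periodic. By induction, $L\otimes\cG/\cG\cI$ is $q$-acyclic for every $L$.

Finitely many of the maps (\ref{emaps}), say with $j+e\leq g$, already have total image $\cG\cI$. Tensor each of them with $L$ and apply $\Phi^{j+e}$ to its source. Putting $H'=\tau^{e*}H$, we conclude that
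\begin{quote}
$L\otimes\cG$ is $q$-acyclic, provided $(\tau^{l*}L+H')\otimes\cG$ is $q$-acyclic for $1\leq l\leq g$.
\end{quote}
Iterate this $t$ times. It is enough to treat the line bundles
$$L'=\tau^{n_t*}L+\sum_{i<t}\tau^{n_i*}H',\qquad 0=n_0<n_1<\dots<n_t,\quad n_{i+1}-n_i\leq g.$$
Choose a rational $\varepsilon>0$ with $H'-\varepsilon\sum_{l<g}\tau^{l*}H'$ ample. Then $L'-H_0$ is the sum of an ample class and
$$\varepsilon\sum_{l<n_t}\tau^{l*}H'+\tau^{n_t*}L-H_0.$$
As $n_t\geq t$, lemma~\ref{lkeeler} shows that this is ample for large $t$, whatever the $n_i$ are. So (\ref{eserre}) applies to every $L'$, and the proof is complete. \epf

\section{The twisted ring of a birationally PI algebra}\label{smain}

We now assemble the results. Recall that $A$ satisfies $\chi_1$ for left modules if $\operatorname{Ext}^1_A(k,M)$ is finite dimensional for every finitely generated graded left module $M$. This is part of the strong $\chi$ condition in [C].

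\begin{thm}\label{tmain}
Let $A$ be strongly noetherian and birationally PI. There are a normal projective model $X$ of $K$, on which $\s$ is an automorphism, and a coherent $\cO_X$-order $\cA\subset D$ with the following properties.
\begin{enumerate}
\item $\cB=\cA A_1$ is an ample invertible $\cA$-bimodule. Its twisted ring $B=\bigoplus_{n\geq0}H^0(X,\cB^{\otimes n})$ satisfies $\proj B\simeq\coh\cA$.
\item $A\subseteq B\subseteq Q$, and $B$ is a finitely generated right $A$-module.
\item If $A$ satisfies $\chi_1$ for left modules, then $B$ is also a finitely generated left $A$-module, and $A$ contains a non-zero ideal of $B$.
\item If $A$ is a maximal order, then $A=B$.
\end{enumerate}
\end{thm}
\pf Take $X$ from proposition~\ref{pcontract}. Then $\cB$ is invertible by proposition~\ref{pprincipal}, and ample by theorem~\ref{tample}.

By [AZ94, theorem~4.5], the equivalence in (1) follows from the vanishing of $H^1$ together with global generation of $\cF\otimes_{\cA}\cB^n$ for $n\gg0$. To check the latter, let $x$ be a closed point. Vanishing for $\mathfrak m_x\cF$ shows that, for some $n$, global sections generate $\cF\otimes_{\cA}\cB^n$ on a neighbourhood of $x$. Multiplying by $A_j$ gives the same in all higher degrees, on the same neighbourhood. Finitely many such neighbourhoods cover $X$.

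The $\cO_X\otimes A$-module $\bigoplus_{n\geq0}\cB^n=\cA A$ is finitely generated, so (2) follows from lemma~\ref{lresolve}. A common left denominator for generators of $B$ is then a regular element $c$ with $cB\subseteq A$. So $B$ is an order equivalent to $A$, which proves (4).

For (3), the left-handed form of lemma~\ref{lresolve} shows that $\tilde A=\bigoplus_nH^0(X,\cM_n)$ is a finitely generated left $A$-module. As $\cM_l\cB^n=\cM_{l+n}$ for $l\geq n_0$, we have $A_{\geq n_0}B\subseteq\tilde A\subseteq B$. Thus $B$ lies in the non-negative part of the saturation of $\tilde A$, which is finitely generated under $\chi_1$ [AZ94, proposition~3.14]. So $Bc'\subseteq A$ for some regular $c'$, and $Bc'cB\subseteq A$. \epf

Part (4) applies, for example, when $A$ is Auslander regular and Cohen-Macaulay, since such algebras are maximal orders [St]. For surfaces we get the following strengthening of Chan's theorem, and its converse.

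\begin{cor}\label{csurface}
Let $A$ be strongly noetherian with $\gk A=3$. If $A$ has a two-dimensional modular family of simple $m$-points, then theorem~\ref{tmain} applies, $X$ is a surface and $D$ has degree $m$. Conversely, if $A$ is a birationally PI domain of degree $m$, then it has such a family.
\end{cor}
\pf The first statement follows from theorem~\ref{tmodular}. For the converse, lemma~\ref{lspan} gives $\dim X\leq2$. If $\dim X\leq1$, Riemann-Roch gives $\dim B_n=O(n)$, contradicting $\gk A=3$. So $X$ is a surface.

Let $T$ be an affine variety, \'etale over the Azumaya locus of $\cA$, on which $\cA$ becomes $\End\cS$ for a vector bundle $\cS$ of rank $m$. Then $\bigoplus_{n\geq0}\cS\otimes_{\cA}\cB^n$ is a family of $m$-points. Its generic fibre is simple because $KA_n=Q_n$ for $n\gg0$. By theorem~\ref{tmain}(1), its closed fibres $\Sigma$ are simple as $B$-tails, and each $B$-tail occurs only finitely often.

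Choose a regular $c$ with $cB\subseteq A$, and shrink $T$ so that $\Sigma_0c\neq0$ for every $\Sigma$. The ideal $I=AcB$ of $A$ is a right ideal of $B$, and $\Sigma_0I_l=\Sigma_l$ for $l\gg0$ by ampleness. As $I$ is a finitely generated left ideal of $A$, it follows that $\Sigma_{\geq n}I$ has finite codimension in $\Sigma$ for every $n$. An $A$-linear map from $\Sigma_{\geq n}$ to a $B$-module is $B$-linear on $\Sigma_{\geq n}I$. So fibres which are isomorphic as $A$-tails are isomorphic as $B$-tails, and the family is modular. \epf

\begin{rem}\label{rsharp}
{\em The following examples, in characteristic zero, show that the hypotheses are needed.

(i) The width must be bounded in theorem~\ref{tfaithful}. For the homogenised enveloping algebra of $\mathfrak{sl}_2$, the fat points coming from finite dimensional representations have zero common annihilator. This algebra is not birationally PI.

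(ii) The bound $d+2$ in theorem~\ref{tmodular} is sharp for each $d\geq1$. Adjoin $d-1$ central variables to the homogenised Weyl algebra. The result has GK-dimension $d+2$ and is not birationally PI. Its quotient by the homogenising variable is a polynomial ring, giving a $\mathbb P^d$ of points.

(iii) Theorem~\ref{tmain} fails for algebras which are only noetherian. Let $A$ be a na\"{\i}ve blowup of a surface at a point [KRS], generated in degree one. It is noetherian and birationally commutative. If the theorem held, then $\cA=\cO_X$ and every $\cO_XA_n$ would be invertible. So $X$ would dominate a blowup of the surface at $n$ points for all large $n$, which is impossible.}
\end{rem}

Two questions remain open here. The algebra in (i) has GK-dimension four, and we do not know whether a surface can have a faithful family of simple fat points of unbounded multiplicity without being birationally PI. We also do not classify birationally PI surfaces which are not strongly noetherian, as [RS] and [Si] do in the birationally commutative case.

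\vspace{5mm}
\noindent\textbf{\large References}

\begin{itemize}
\item[{[A97]}] M. Artin, ``Some problems on three-dimensional graded domains'', London Math. Soc. Lecture Note Ser. \textbf{238}, Cambridge Univ. Press (1997), p.1-19
\item[{[AS]}] M. Artin, J. T. Stafford, ``Semiprime graded algebras of dimension two'', {\em J. Algebra} \textbf{227} (2000), p.68-123
\item[{[ASZ]}] M. Artin, L. Small, J. Zhang, ``Generic flatness for strongly noetherian algebras'', {\em J. Algebra} \textbf{221} (1999), p.579-610
\item[{[AZ94]}] M. Artin, J. Zhang, ``Noncommutative projective schemes'', {\em Adv. Math.} \textbf{109} (1994), p.228-287
\item[{[AZ01]}] M. Artin, J. Zhang, ``Abstract Hilbert schemes'', {\em Algebr. Represent. Theory} \textbf{4} (2001), p.305-394
\item[{[C]}] D. Chan, ``Twisted rings and moduli stacks of `fat' point modules in non-commutative projective geometry'', arXiv:1010.5316
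\item[{[F]}] T. Fujita, ``Vanishing theorems for semipositive line bundles'', Lecture Notes in Math. \textbf{1016}, Springer (1983), p.519-528
\item[{[GS]}] K. Goodearl, J. T. Stafford, ``The graded version of Goldie's theorem'', {\em Contemp. Math.} \textbf{259} (2000), p.237-240
\item[{[Ke]}] D. Keeler, ``Criteria for $\sigma$-ampleness'', {\em J. Amer. Math. Soc.} \textbf{13} (2000), p.517-532
\item[{[KRS]}] D. Keeler, D. Rogalski, J. T. Stafford, ``Na\"{\i}ve noncommutative blowing up'', {\em Duke Math. J.} \textbf{126} (2005), p.491-546
\item[{[MR]}] J. McConnell, J. Robson, ``Noncommutative noetherian rings'', revised edition, Amer. Math. Soc. (2001)
\item[{[NS]}] T. Nevins, S. Sierra, ``Na\"{\i}ve blowups and canonical birationally commutative factors'', arXiv:1206.0760
\item[{[RS]}] D. Rogalski, J. T. Stafford, ``A class of noncommutative projective surfaces'', arXiv:math/0612657
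\item[{[RZ]}] D. Rogalski, J. Zhang, ``Canonical maps to twisted rings'', {\em Math. Z.} \textbf{259} (2008), p.433-455
\item[{[Si]}] S. Sierra, ``Classifying birationally commutative projective surfaces'', arXiv:0910.5018
\item[{[St]}] J. T. Stafford, ``Auslander-regular algebras and maximal orders'', {\em J. London Math. Soc.} \textbf{50} (1994), p.276-292
\item[{[SZ]}] D. Stephenson, J. Zhang, ``Growth of graded noetherian rings'', {\em Proc. Amer. Math. Soc.} \textbf{125} (1997), p.1593-1605
\end{itemize}

\end{document}
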